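\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\K}{\mathcal K}
\newcommand{\mc}{\mathcal}
\newcommand{\E}{\mathsf E}
\newcommand{\F}{\mathsf F}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Ber}{Ber}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\supp}{supp}
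\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Exceptional collections on flag supervarieties]
{Exceptional collections and semiorthogonal decompositions for flag supervarieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kapranov proved that every flag variety of the general linear group has a full exceptional collection. We determine what remains of this theorem for the general linear supergroup. We find the maximal length of an exceptional collection of perfect complexes on every flag supervariety. We also decide which super Grassmannians have a nontrivial semiorthogonal decomposition, and construct one whenever it exists.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Beilinson \cite{Be} described the derived category of a projective space by means of a full exceptional collection of line bundles. Kapranov \cite{Ka} extended this description to all flag varieties of $GL(m)$. On the Grassmannian $\Gr(r,m)$ his collection consists of the Schur functors $S_\lambda R$ of the tautological subbundle, where $\lambda$ fits in a rectangle with $r$ rows and $m-r$ columns.

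The flag supervarieties of $GL(m|n)$ were studied by Manin and his school \cite{Ma}. They behave quite differently from flag varieties. Most of them are not projective \cite{PS}. Even the structure sheaf can have higher cohomology, and on super Grassmannians this cohomology was computed only recently, by Sam and Snowden \cite{SS}. Sam \cite{Sa} then treated a range of Schur functors of the tautological bundles.

\subsection{The problem}

Let $V=\C^{m|n}$. Changing the parity of $V$ does not change its flag supervarieties, so we always assume that
\[
\delta:=m-n\ge 0.
\]
Let $X$ be the supervariety of flags in $V$ whose successive quotients have the nonzero dimensions $r_1|s_1,\ldots,r_l|s_l$. Let $\Perf(X)$ be its category of perfect complexes. Kapranov's theorem raises two questions.
\begin{enumerate}
\item[(a)] How long can an exceptional collection in $\Perf(X)$ be, and when is there a full one?
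\item[(b)] For which super Grassmannians $X=\Gr(r|s,V)$ does $\Perf(X)$ have a nontrivial semiorthogonal decomposition?
\end{enumerate}
On the projective superspace $\PP^{m-1|n}$ any $\delta$ consecutive line bundles form an exceptional collection. This is a case of Orlov's theorem on graded Gorenstein algebras \cite{Or}. We know of no earlier answer to (a) or (b) in general. Kapranov's proof does not apply, because the diagonal of a supervariety of positive odd dimension has no finite locally free resolution.

\subsection{Goal}

We answer both questions. The answer to (a) is Theorem~\ref{thm:main}. An exceptional object exists if and only if $s_i=n\le r_i$ for some $i$. In that case the maximal length of an exceptional collection is
\[
\frac{\delta!}{(r_1-s_1)!\cdots(r_l-s_l)!}.
\]
This is the length of Kapranov's collection, with every dimension replaced by a superdimension. A full collection exists only when $X$ is an ordinary variety.

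The answer to (b) is Theorem~\ref{thm:criterion}: a nontrivial decomposition exists if and only if $m>n$ and $0<r<m$. More precisely, for $m>n$ and fixed $s$ we construct nonzero categories $\K_0,\ldots,\K_n$ and, for every $r$, a semiorthogonal decomposition
\begin{equation}\label{eq:intro}
\Perf\big(\Gr(r|s,V)\big)=\Big\langle \tbinom{\delta}{r-t}\text{ copies of }\K_t\ \Big|\ 0\le t\le n\Big\rangle .
\end{equation}
The order of the components is given in Theorem~\ref{thm:sod}. For $n=0$ we recover Kapranov's theorem.

\subsection{Hecke functors}

We obtain \eqref{eq:intro} by treating all $r$ at once, using the functors that add an even line to a subspace. For ordinary Grassmannians this point of view is due to Hsu \cite{Hs1,Hs2}. He derived Kapranov's decomposition from the commutation relations of such functors, and for $n=0$ our Proposition~\ref{prop:rel} is a form of his relations. Related commutators were computed by Zhao \cite{Zh}. The shape of \eqref{eq:intro} is that of the Quot formula of Jiang and Toda \cite{Ji,To} for the Grassmannians of a two-term complex. The superdimension of $V$ takes the place of the rank of the complex.

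\subsection{Strategy of proof}

The two compositions of a Hecke functor with an adjoint Hecke functor are given by two correspondences, and these differ by a flip. We compare them by local cohomology. The range of twists in which they agree depends only on superdimensions, and it leaves room for $\delta$ pairs of functors $\E_i,\F_i$ which behave like fermionic creation and annihilation operators. Each pair splits the category in two, and $\delta$ such steps give \eqref{eq:intro}. No splitting or projective embedding of the super Grassmannian is needed.

Applying a relative form of \eqref{eq:intro} repeatedly produces exceptional collections on flag supervarieties. To see that they are as long as possible, we localize the Euler form at the zeros of an odd vector field. These zeros form several copies of an ordinary flag variety of $GL(\delta)$. A localization of this kind was used by Serganova and Sherman \cite{SSh} for volumes of super Grassmannians. The negative half of (b) is proved by the method of Kawatani and Okawa \cite{KO}.

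\subsection{Applications}

The super Grassmannian $\Gr(2|0,\C^{4|n})$ is the compactified chiral Minkowski superspace of \cite{Ma}. For $n=0,1,2,3,4$ the maximal length of an exceptional collection on it is $6,3,1,0,0$. Its category decomposes for $n\le3$ and is indecomposable for $n=4$. The category of $\Gr(1|1,\C^{3|2})$ also decomposes although it contains no exceptional object.

When $n\le 1$ the components of \eqref{eq:intro} cannot be decomposed further (Remark~\ref{rem:ends}). For larger $n$ we do not decide whether the categories $\K_t$ with $0<t<n$ are indecomposable.

\subsection{Organization}

Part~1 is geometric. Section~\ref{sec:prelim} collects facts on supervarieties, and Section~\ref{sec:hecke} proves the relations among the Hecke functors. Part~2 concerns derived categories. Section~\ref{sec:sod} establishes \eqref{eq:intro} and answers (b). Section~\ref{sec:euler} studies two Euler forms. Question (a) is answered in Section~\ref{sec:main}.

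\subsection{Notations}

We work over $\C$. Supervarieties are smooth, and $X_\red$ denotes the underlying variety of $X$. Sheaves are $\Z/2$-graded, morphisms are even, and $\Pi$ is the change of parity. Direct images, inverse images and tensor products are derived. A vector bundle $A$ of rank $a|b$ has superdimension $\sdim A=a-b$. A line bundle has rank $1|0$.

\part{Geometry}

\section{Supervarieties and perfect complexes}\label{sec:prelim}

This section fixes our conventions. It recalls duality for supervarieties and records two properties of projective bundles.

\subsection{Perfect complexes}

Let $X$ be a supervariety with $X_\red$ projective. A complex is \emph{perfect} if it is locally quasi-isomorphic to a bounded complex of vector bundles. For $M,N\in\Perf(X)$ the complex $\RHom(M,N)=R\Gamma(X,M^\vee\otimes N)$ is $\Z/2$-graded and has finite-dimensional cohomology. Subcategories are understood to be strictly full, triangulated and stable under $\Pi$.

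A \emph{semiorthogonal decomposition} $\langle\mc A_1,\ldots,\mc A_t\rangle$ of a category is a sequence of subcategories which generate it and satisfy $\RHom(\mc A_j,\mc A_i)=0$ for $j>i$. It is \emph{nontrivial} if at least two terms are nonzero. The category is \emph{indecomposable} if it has no nontrivial decomposition. Objects $M_1,\ldots,M_t$ form an \emph{exceptional collection} if
\[
\RHom(M_i,M_i)=\C,\qquad \RHom(M_j,M_i)=0\quad(j>i).
\]
The collection is \emph{full} if it generates $\Perf(X)$.

Let $X$ have dimension $d|e$ and let $x\in X_\red$ be a closed point. Choose local coordinates $z_1,\ldots,z_d,\theta_1,\ldots,\theta_e$ at $x$ and put
\[
P_x=\OO_{X,x}/(z_1,\ldots,z_d).
\]
This sheaf is supported at $x$ and has dimension $2^e$. It is perfect, by the Koszul complex of the $z_i$. It is indecomposable, being a cyclic module over a local ring. For a bounded complex $M$ with coherent cohomology, Nakayama's lemma gives
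\begin{equation}\label{eq:support}
\RHom(P_x,M)=0\iff x\notin\supp M.
\end{equation}
If $M$ is perfect, these conditions are also equivalent to $\RHom(M,P_x)=0$.

\subsection{Berezinians and duality}

We normalize the Berezinian $\Ber(A)$ of a vector bundle to be even. It is multiplicative in exact sequences, and $\Ber(L)=L$ for a line bundle $L$. Moreover
\[
\Ber(A\otimes B)=\Ber(A)^{\sdim B}\otimes\Ber(B)^{\sdim A}.
\]

Let $A$ have rank $a|b$, and grade $\Sym A$ by putting $A$ in degree $1$. Locally this algebra is the tensor product of a polynomial algebra on $a$ generators and an exterior algebra on $b$ generators. Hence its local cohomology with respect to the ideal $(A)$ is concentrated in cohomological degree $a$, and
\begin{equation}\label{eq:loccoh}
H^a_{(A)}(\Sym A)_u=
\begin{cases}
0,&\text{ if }u>-\sdim A,\\
\Pi^b\Ber(A)^{-1},&\text{ if }u=-\sdim A.
\end{cases}
\end{equation}
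The top piece is the annihilator of $A$. It therefore equals $\mc{E}xt^a_{\Sym A}(\OO,\Sym A)$, which is the homological definition of the Berezinian of $A^*$ \cite[\S1.11]{DM}.

We use base change, the projection formula and Grothendieck duality for superschemes \cite{BHP}. Duality is needed in the following form. Let $f$ be smooth and proper of relative dimension $d|e$, and let $\omega_f$ be the Berezinian of its relative cotangent bundle. Then $f_*$ preserves perfect complexes and has the right adjoint
\begin{equation}\label{eq:duality}
f^!=\Pi^e\omega_f\otimes f^*(-)[d].
\end{equation}
For the map from $X$ to a point, this says that $\Ext^i(M,N\otimes\omega_X)$ and $\Ext^{d-i}(N,M)$ are dual up to parity.

\subsection{Grassmannians and projective bundles}

For a vector bundle $A$ on a supervariety $T$, let $\Gr(r|s,A)$ be the supervariety of subbundles of rank $r|s$. Put $\PP(A)=\Gr(1|0,A)$ and denote its tautological subbundle by $\OO(-1)$. It is empty if $A$ is purely odd.

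\begin{lem}\label{lem:proj}
Let $A$ have rank $a|b$ with $a\ge1$, and let $\pi:\PP(A)\to T$ be the projection.
\begin{enumerate}
\item The relative dimension of $\pi$ is $(a-1)|b$, and $\omega_\pi=\OO(-\sdim A)\otimes\Ber(A)^{-1}$.
\item If $M$ is perfect and $\pi_*M(t)=0$ for $a$ consecutive integers $t$, then $M=0$.
\end{enumerate}
\end{lem}

\begin{proof}
The relative tangent bundle is $A(1)/\OO$, which gives (1).

For (2) we may assume that $T$ is affine and $A$ is trivial. The $a$ even homogeneous coordinates have no common zero, so their Koszul complex is exact. Its terms are sums of copies of $\OO,\OO(1),\ldots,\OO(a)$. By induction in both directions, $\pi_*M(t)=0$ for all $t$. For large $t$, Serre's theorems show that the sheaves $\mc H^i(M)(t)$ have no higher cohomology and are generated by their sections. Hence they vanish.
\end{proof}

\section{Hecke functors}\label{sec:hecke}

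Here we define the Hecke functors and compute their commutators. The main step is a comparison of direct images on the two sides of a flip.

\subsection{Definition}\label{subsec:def}

We work over a base. Let $S$ be a supervariety with $S_\red$ projective, and let $V$ be a vector bundle of rank $m|n$ on $S$. Assume that $\delta=m-n>0$, and fix $s$ with $0\le s\le n$. Put
\[
X_r=\Gr(r|s,V),
\]
with tautological subbundle $R_r$. It is empty unless $0\le r\le m$. We omit inverse images of vector bundles from the notation.

For $1\le r\le m$ let $Y_r$ be the supervariety of flags $R_{r-1}\subset R_r\subset V$. It carries the line bundle $L=R_r/R_{r-1}$ and two projections
\[
X_{r-1}\xleftarrow{\ p\ }Y_r\xrightarrow{\ q\ }X_r .
\]
The map $p$ is the projective bundle $\PP(V/R_{r-1})$, with $L=\OO(-1)$. The map $q$ is the projective bundle $\PP(R_r^*)$, with $L=\OO(1)$.

\begin{definition}
For $i\in\Z$, the \emph{Hecke functor} $\E_i:\Perf(X_{r-1})\to\Perf(X_r)$ is
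\[
\E_i(M)=q_*(L^{i-r}\otimes p^*M).
\]
Its right adjoint is denoted by $\F_i$. On $\Perf(X_0)$ we put $\F_i=0$.
\end{definition}

By Lemma~\ref{lem:proj}(1), $\omega_q=L^{s-r}\otimes\Ber(R_r)=L^{s-r+1}\otimes\Ber(R_{r-1})$. Therefore \eqref{eq:duality} gives
\begin{equation}\label{eq:F}
\F_i(M)=\Pi^s\Ber(R_{r-1})\otimes p_*(L^{s+1-i}\otimes q^*M)[r-1].
\end{equation}
This formula and the adjunction remain valid for bounded complexes $M$ on $X_r$ with coherent cohomology.

\subsection{A flip}

Let $A$ and $B$ be vector bundles on a supervariety $T$. Let $A$ have rank $a|b$, and put $\alpha=\sdim A$ and $\beta=\sdim B$. Let $H$ be the total space of $\Hom(A,B)$, with zero section $o:T\to H$. Define
\begin{align*}
H^+&=\{(\varphi,\ell)\mid \ell\text{ is a line subbundle of }B\text{ through which }\varphi\text{ factors}\},\\
H^-&=\{(\varphi,\ell)\mid \ell\text{ is a line quotient of }A\text{ through which }\varphi\text{ factors}\}.
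\end{align*}
These are vector bundles over $\PP(B)$ and $\PP(A^*)$ respectively. Let $\pi^\pm:H^\pm\to H$ be the projections.

\begin{lem}\label{lem:flip}
\begin{enumerate}
\item If $-\alpha<u<\beta$, then $\pi^+_*\ell^u\cong\pi^-_*\ell^u$.
\item If $u=-\alpha<\beta$, then there is an exact triangle
\[
\Pi^b\,o_*\Ber(A)^{-1}[-a]\longrightarrow\pi^+_*\ell^u\longrightarrow\pi^-_*\ell^u .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Grade $C=\Sym A\otimes\Sym B^*$ by putting $A$ in degree $1$ and $B^*$ in degree $-1$. The algebra $\OO_H=\Sym(A\otimes B^*)$ maps to $C_0$. The relative spectrum of $C$ parametrizes pairs of maps $A\to\OO\to B$. Let $W^+$ be the open subset where the second map is a subbundle, and $W^-$ the open subset where the first is onto. Then $W^\pm\to H^\pm$ is the $\mathbb G_m$-torsor of trivializations of $\ell$, and the sections of $\ell^u$ are the functions of degree $u$. The complements of $W^+$ and $W^-$ are defined by the ideals $(B^*)$ and $(A)$. So we have exact triangles of $\OO_H$-modules
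\begin{align*}
R\Gamma_{(B^*)}(C)_u&\longrightarrow C_u\longrightarrow\pi^+_*\ell^u,\\
R\Gamma_{(A)}(C)_u&\longrightarrow C_u\longrightarrow\pi^-_*\ell^u.
\end{align*}
These hold also when $H^+$ or $H^-$ is empty.

By \eqref{eq:loccoh} applied to $B^*$, the complex $R\Gamma_{(B^*)}(C)$ lives in internal degrees at least $\beta$. Hence $C_u\cong\pi^+_*\ell^u$ for $u<\beta$. Likewise
\[
R\Gamma_{(A)}(C)=H^a_{(A)}(\Sym A)\otimes\Sym B^*[-a]
\]
lives in internal degrees at most $-\alpha$. This proves (1). Its part of degree $-\alpha$ is $\Pi^b\Ber(A)^{-1}[-a]$. This part is killed by $A$, and hence by $A\otimes B^*$. This proves (2).
\end{proof}

\subsection{Commutation relations}

\begin{prop}\label{prop:rel}
\begin{enumerate}
\item We have $\E_i\E_i=0$, and $\E_i\E_j\cong\E_j\E_i[1]$ for $i>j$. Consequently $\F_i\F_i=0$, and $\F_i\F_j$ is a shift of $\F_j\F_i$.
\item If $0<j-i<\delta$, then $\F_i\E_j\cong\E_j\F_i[1]$.
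\item There is a natural transformation $\Id\to\F_i\E_i$ whose cone on an object $M$ is $\E_i\F_i(M)[1]$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $Y$ be the supervariety of flags $R_{r-2}\subset R_r$. The bundle $G=R_r/R_{r-2}$ on $Y$ has rank $2|0$. The choices of $R_{r-1}$ form a $\PP^1$-bundle over $Y$. Write $\OO(1)=R_r/R_{r-1}$, so that $R_{r-1}/R_{r-2}=\det G\otimes\OO(-1)$. By base change, the kernel of $\E_i\E_j$ is the direct image of
\[
\OO(i-j-1)\otimes(\det G)^{j-r+1}.
\]
Its direct image on $Y$ is zero for $i=j$. For $i>j$ it is $\Sym^{i-j-1}G\otimes(\det G)^{j-r+1}$. Exchanging $i$ and $j$ gives the same bundle in cohomological degree $1$, by duality on $\PP^1$. The statements on the $\F_i$ follow by taking adjoints.

(2) and (3). We compute on $X_{r-1}$, where $1\le r\le m$. Let $T=X_{r-1}\times_SX_{r-1}$. Let $R'$ be the tautological bundle of the first factor, which is the source, and $R''$ that of the second. Put
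\[
A=R'',\qquad B=V/R',\qquad \Lambda=\Ber(R')\otimes\Ber(R'')^{-1}.
\]
Thus $A$ has rank $(r-1)|s$, $\alpha=r-1-s$ and $\alpha+\beta=\delta$. The composite $R''\to V\to V/R'$ defines a section $\varphi:T\to H$.

The inverse image of the zero section under $\varphi$ is the diagonal $\Delta$. The inverse images of $H^+$ and $H^-$ are
\begin{align*}
Z^+&=\{R',R''\subset R_r\}=Y_r\times_{X_r}Y_r, &\ell&=R_r/R',\\
Z^-&=\{R_{r-2}\subset R',R''\}=Y_{r-1}\times_{X_{r-2}}Y_{r-1}, &\ell&=R''/R_{r-2}.
\end{align*}
We claim that these three fiber products are Tor-independent. Write a dimension $d|e$ as $d+e\epsilon\in\Z[\epsilon]/(\epsilon^2-1)$, and let $x$ and $y$ be the ranks of $A$ and $B$. Over $S$, the supervariety $T$ has dimension $2xy$ and $\Delta$ has dimension $xy$. Each $Z^\pm$ is empty or smooth of dimension $xy+x+y-1$. Now $Z^+$ is the zero scheme in $\PP(B)$ of a section of a bundle of rank $x(y-1)$. Similarly $Z^-$ is the zero scheme in $\PP(A^*)$ of a section of a bundle of rank $(x-1)y$. In all three cases the zero scheme is smooth and its codimension is the rank of the bundle. So the components of the section belong to a local coordinate system, and the claim follows.

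We may therefore pull Lemma~\ref{lem:flip} back along $\varphi$. We keep the names $\pi^\pm$ for the maps $Z^\pm\to T$. Put
\[
u=j-i-\alpha,\qquad \Theta=\Pi^s\Ber(R'')\otimes\Lambda^{s+1-i}.
\]
On $Z^+$ we have $R_r/R''=\ell\otimes\Lambda$. By \eqref{eq:F} and base change, the kernel of $\F_i\E_j$ is
\[
\Pi^s\Ber(R'')\otimes\pi^+_*\big((\ell\otimes\Lambda)^{s+1-i}\otimes\ell^{j-r}\big)[r-1]
=\Theta\otimes\pi^+_*\ell^u[r-1].
\]
On $Z^-$ we have $R'/R_{r-2}=\ell\otimes\Lambda$ and $\Ber(R_{r-2})=\Ber(R'')\otimes\ell^{-1}$. So the kernel of $\E_j\F_i$ is
\[
\Pi^s\Ber(R'')\otimes\pi^-_*\big(\ell^{-1}\otimes(\ell\otimes\Lambda)^{s+1-i}\otimes\ell^{j-r+1}\big)[r-2]
=\Theta\otimes\pi^-_*\ell^u[r-2].
\]
The condition $0<j-i<\delta$ means $-\alpha<u<\beta$, so Lemma~\ref{lem:flip}(1) gives (2). If $i=j$, then $u=-\alpha$, and $-\alpha<\beta$ because $\delta>0$. Tensor the triangle of Lemma~\ref{lem:flip}(2) with $\Theta[r-1]$. Since $\Lambda$ is trivial on $\Delta$, its first term becomes $\OO_\Delta$. This gives (3).
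\end{proof}

\part{Derived categories}

\section{Decompositions for super Grassmannians}\label{sec:sod}

We now deduce \eqref{eq:intro} from the commutation relations and find which of its components are nonzero. We then show that no decomposition exists in the remaining cases.

\subsection{The decomposition}

We keep the setting of \S\ref{subsec:def}. For $0\le t\le\delta$ put
\[
\mc N^t_r=\{M\in\Perf(X_r)\mid \F_1M=\cdots=\F_tM=0\}.
\]

\begin{definition}
The \emph{primitive category} of $X_r$ is $\K_r=\mc N^\delta_r$. It is zero for $r<0$.
\end{definition}

\begin{lem}\label{lem:step}
Let $1\le t\le\delta$ and $0\le r\le m$. The functor $\E_t$ is fully faithful on $\mc N^t_{r-1}$, and
\[
\mc N^{t-1}_r=\big\langle\mc N^t_r,\ \E_t(\mc N^t_{r-1})\big\rangle .
\]
\end{lem}

\begin{proof}
The case $r=0$ is clear, so let $r\ge1$. For $1\le i<t$ we have $0<t-i<\delta$. By Proposition~\ref{prop:rel}(2), $\E_t$ maps $\mc N^t_{r-1}$ into $\mc N^{t-1}_r$. By Proposition~\ref{prop:rel}(1), $\F_t$ maps $\mc N^{t-1}_r$ into $\mc N^t_{r-1}$. So we have an adjoint pair
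\[
\E_t:\mc N^t_{r-1}\rightleftarrows\mc N^{t-1}_r:\F_t .
\]
By Proposition~\ref{prop:rel}(3), $\F_t\E_t$ is naturally isomorphic to the identity on $\mc N^t_{r-1}$. The existence of any such isomorphism forces the unit of the adjunction to be invertible \cite[Lemma~A1.1.1]{Jo}. Hence $\E_t$ is fully faithful. For $M\in\mc N^{t-1}_r$, the cone of the counit $\E_t\F_tM\to M$ is then killed by $\F_t$, so it lies in $\mc N^t_r$. Semiorthogonality follows from the adjunction.
\end{proof}

For a subset $J=\{j_1<\cdots<j_h\}$ of $\{1,\ldots,\delta\}$ put $\E_J=\E_{j_1}\cdots\E_{j_h}$. We write $J<J'$ if the least element of their symmetric difference belongs to $J'$.

\begin{thm}\label{thm:sod}
Let $0\le r\le m$. Each functor $\E_J:\K_{r-|J|}\to\Perf(X_r)$ is fully faithful. Listing the subsets in increasing order, we have
\[
\Perf(X_r)=\big\langle\,\E_J(\K_{r-|J|})\ \big|\ J\subseteq\{1,\ldots,\delta\}\big\rangle .
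\]
\end{thm}

\begin{proof}
We have $\Perf(X_r)=\mc N^0_r$. Suppose that it is decomposed into the fully faithful images $\E_J(\mc N^{t-1}_{r-|J|})$, for $J\subseteq\{1,\ldots,t-1\}$. Lemma~\ref{lem:step} splits the term indexed by $J$ into the terms indexed by $J$ and $J\cup\{t\}$, in this order. The theorem follows by induction on $t$.
\end{proof}

\begin{example}\label{ex:kapranov}
Let $s=0$. Then $X_0=S$ and $\K_0=\Perf(S)$. The subsets $J$ of size $r$ give $\binom{\delta}{r}$ semiorthogonal copies of $\Perf(S)$ in $\Perf(\Gr(r|0,V))$. Since $R_r$ is even, Bott's theorem for its flag bundle applies. It identifies $\E_J$, up to shift, with the inverse image followed by the tensor product with $S_\lambda R_r$, where $\lambda=(j_r-r,\ldots,j_1-1)$. These are Kapranov's bundles for the rectangle with $r$ rows and $\delta-r$ columns.
\end{example}

\subsection{The primitive categories}

\begin{prop}\label{prop:nonzero}
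Let $0\le r\le m$. The category $\K_r$ is nonzero if and only if $r\le n$.
\end{prop}

\begin{proof}
Let $r>n$ and $M\in\K_r$. By \eqref{eq:F}, $p_*(L^t\otimes q^*M)$ vanishes for $\delta$ consecutive values of $t$. The even rank of $V/R_{r-1}$ is $m-r+1\le\delta$. So $q^*M=0$ by Lemma~\ref{lem:proj}(2). As $q$ is faithfully flat, $M=0$.

Clearly $\K_0=\Perf(X_0)$ is nonzero. Let $1\le r\le n$, so that $r+\delta\le m$. In the fiber of $V$ at a closed point of $S$ choose a subspace $W$ of dimension $(r+\delta)|s$. Put
\[
Z=\Gr(r|s,W)\subset X_r,\qquad M=\OO_Z\otimes\Ber(R_r)^{\delta-s}.
\]
The sheaf $M$ is coherent, though it need not be perfect. On $\Gr((r-1)|s,W)$ the bundle $W/R_{r-1}$ has rank $(\delta+1)|0$. Hence $p$ makes $q^{-1}(Z)$ a $\PP^\delta$-bundle over this Grassmannian. Up to a line bundle from the base, $L^{s+1-i}\otimes q^*M$ is the line bundle $\OO(i-\delta-1)$ on $q^{-1}(Z)$. Its direct image vanishes for $1\le i\le\delta$. Thus $\F_1M=\cdots=\F_\delta M=0$.

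Suppose that $\K_r=0$. By Theorem~\ref{thm:sod}, the images of $\E_1,\ldots,\E_\delta$ then generate $\Perf(X_r)$. By adjunction, $\RHom(P,M)=0$ for every perfect $P$. Taking $P=P_x$ with $x\in Z_\red$ contradicts \eqref{eq:support}.
\end{proof}

\subsection{Indecomposable cases}

The following lemma adapts an argument of \cite{KO} to supervarieties.

\begin{lem}\label{lem:KO}
Let $X$ be a supervariety with $X_\red$ projective and connected. If $\omega_X$ is generated by even global sections, then $\Perf(X)$ is indecomposable.
\end{lem}

\begin{proof}
Let $\Perf(X)=\langle\mc A,\mc B\rangle$. For a closed point $x$ consider the triangle
\[
B\longrightarrow P_x\longrightarrow A\xrightarrow{\ f\ }B[1],\qquad A\in\mc A,\ B\in\mc B.
\]
Choose an even section $\sigma$ of $\omega_X$ which is invertible on a neighborhood $U$ of $x$. By duality, $\RHom(A,B\otimes\omega_X)=0$. Hence $\sigma f=0$, and $f$ vanishes on $U$. It follows that $P_x|_U\cong A|_U\oplus B|_U$, so one of the two summands is zero.

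If $A|_U=0$, then $\RHom(P_x,A)=0=\RHom(B,A)$, and so $A=0$. If $B|_U=0$, then $\RHom(B,P_x)=0=\RHom(B,A)$, and so $B=0$. Thus every $P_x$ lies in $\mc A$ or in $\mc B$.

Now take the corresponding triangle $B'\to\OO_X\to A'$. If $P_x\in\mc A$, then $x\notin\supp B'$. If $P_x\in\mc B$, then $x\notin\supp A'$. So the two supports are disjoint closed sets which cover $X_\red$, and one of them is all of $X_\red$. Therefore the $P_x$ all lie in the same component. By \eqref{eq:support} and the sentence after it, the objects of the other component have empty support.
\end{proof}

\begin{thm}\label{thm:criterion}
Let $V=\C^{m|n}$ with $m\ge n$, and let $0\le r\le m$ and $0\le s\le n$. Then $\Perf(\Gr(r|s,V))$ has a nontrivial semiorthogonal decomposition if and only if $m>n$ and $0<r<m$.
\end{thm}

\begin{proof}
Let $\delta>0$ and $0<r<m$. By Theorem~\ref{thm:sod} and Proposition~\ref{prop:nonzero}, there is a decomposition whose nonzero terms are indexed by the subsets $J$ with
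\[
\max(0,r-n)\le|J|\le\min(\delta,r).
\]
If $n>0$, the lower bound is less than the upper bound. If $n=0$, there are $\binom mr\ge2$ such subsets. In both cases the decomposition is nontrivial.

For the converse, put $X=\Gr(r|s,V)$. Its cotangent bundle is $R\otimes(V/R)^*$, so $\omega_X\cong\Ber(R)^\delta$. If $\delta=0$, this bundle is trivial. If $r=0$, then $\Pi R$ is an even subbundle of $\Pi V$, and $\Ber(R)=\det(\Pi R)^*$ is generated by the even Pl\"ucker coordinates. In either case Lemma~\ref{lem:KO} applies. The case $r=m$ follows from $\Gr(m|s,V)\cong\Gr(0|(n-s),V^*)$.
\end{proof}

\begin{rem}\label{rem:ends}
Let $S$ be a point and $\delta>0$. We have $\K_0=\Perf(X_0)$. Theorem~\ref{thm:sod} for $r=m$, with Proposition~\ref{prop:nonzero}, gives $\K_n\simeq\Perf(X_m)$. Both categories are indecomposable by Theorem~\ref{thm:criterion}.
\end{rem}

\section{Euler forms}\label{sec:euler}

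A supervariety has two Euler forms, according to whether the odd part of $\Ext$ is counted with a sign. One of them bounds the length of exceptional collections. The other rules out full ones.

\subsection{The signed form}

Let $V=\C^{m|n}$ with $m\ge n$. Fix nonzero dimensions $r_1|s_1,\ldots,r_l|s_l$ with sum $m|n$, and put $k_i=r_i-s_i$. Let
\[
X=\Fl(r_1|s_1,\ldots,r_l|s_l;V)
\]
be the supervariety of flags with successive quotients of these dimensions. For perfect complexes $M$ and $N$ on $X$ define
\[
\chi(M,N)=\sum_i(-1)^i\sdim\Ext^i(M,N).
\]
The restriction of $M$ to $X_\red$ is the direct sum of an even and an odd complex. Let $[M]\in K_0(X_\red)$ be the difference of their classes.

\begin{prop}\label{prop:euler}
If some $k_i$ is negative, then $\chi=0$. Otherwise $X_\red$ contains a copy $Z$ of the ordinary flag variety $\Fl(k_1,\ldots,k_l;\C^\delta)$ such that
\[
\chi(M,N)=\frac{n!}{s_1!\cdots s_l!}\;\chi\big(Z,\,[M]^\vee[N]|_Z\big).
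\]
\end{prop}

\begin{proof}
The variety $X_\red$ is the product of a flag variety of $V_{\bar0}$ and a flag variety of $V_{\bar1}$. Let $\mc T$ be the vector bundle on $X_\red$ of odd endomorphisms of $V$ modulo those which preserve the flag. It is the odd part of the restricted tangent bundle of $X$. Filter $\OO_X$ by the powers of the ideal of $X_\red$. The $h$th graded piece is $\wedge^h\mc T^*$, in parity $h$. Hence
\begin{equation}\label{eq:filter}
\chi(M,N)=\chi\Big(X_\red,\ [M]^\vee[N]\sum_h(-1)^h[\wedge^h\mc T^*]\Big).
\end{equation}

Write $V=U\oplus W_1\oplus\cdots\oplus W_n$, where $\dim U=\delta|0$ and $\dim W_a=1|1$. Choose an odd endomorphism $Q$ which kills $U$, preserves each $W_a$, and satisfies $Q^2=a$ on $W_a$. It defines a section of $\mc T$, whose zero scheme represents the graded flags preserved by $Q$.

The projections onto $U$ and the $W_a$ are polynomials in $Q^2$. So, over any connected ordinary scheme, a graded subbundle preserved by $Q$ is the sum of its intersections with these summands. As $Q$ exchanges the even and odd lines of $W_a$, the intersection with $W_a$ is $0$ or $W_a$. A flag preserved by $Q$ is thus given by two pieces of data. One is an ordered partition of $\{1,\ldots,n\}$ into sets of sizes $s_1,\ldots,s_l$. The other is a flag in $U$ with quotients of dimensions $k_1,\ldots,k_l$.

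If some $k_i$ is negative, the section has no zero and its Koszul complex is exact. Then \eqref{eq:filter} vanishes. Otherwise the zero scheme is the disjoint union of $n!/(s_1!\cdots s_l!)$ copies of $Z$. We have
\[
\dim X_\red-\operatorname{rank}\mc T=\sum_{i<j}(r_ir_j+s_is_j-r_is_j-s_ir_j)=\sum_{i<j}k_ik_j=\dim Z .
\]
So the section is regular, and the alternating sum in \eqref{eq:filter} is the class of its zero scheme. The permutations of the $W_a$ act transitively on the copies of $Z$. They lie in the connected group $GL(V_{\bar0})\times GL(V_{\bar1})$, which acts trivially on $K_0(X_\red)$. Hence all the copies have the same class, and the formula follows.
\end{proof}

\subsection{The unsigned form}

\begin{prop}\label{prop:notfull}
Let $X$ be any supervariety of dimension $d|e$ with $X_\red$ projective. If $e>0$, then $\Perf(X)$ has no full exceptional collection.
\end{prop}

\begin{proof}
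Let $K$ be the quotient of $K_0(\Perf(X))$ in which $M$ and $\Pi M$ are identified. The formula
\[
\chi^+(M,N)=\sum_i(-1)^i\dim\Ext^i(M,N),
\]
with total dimensions, defines a bilinear form on $K$. Fix a closed point $x$. As $P_x$ has dimension $2^e$, the number $\chi^+(M,P_x)$ is divisible by $2^e$ for every perfect $M$.

Suppose that $M_1,\ldots,M_t$ is a full exceptional collection. Then the class of $P_x$ is an integral combination of the classes of the $M_i$. The matrix $\big(\chi^+(M_i,M_j)\big)$ is unitriangular, so all the coefficients are even. On the other hand, the Euler characteristic of the restriction to $X_\red$, with parity ignored, is a homomorphism $K\to\Z$. The Koszul complex shows that $P_x$ restricts to the structure sheaf of the point $x$. So this homomorphism sends $P_x$ to $1$, a contradiction.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

We combine the construction of Section~\ref{sec:sod} with the bounds of Section~\ref{sec:euler}.

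\begin{thm}\label{thm:main}
Let $m\ge n$ and $X=\Fl(r_1|s_1,\ldots,r_l|s_l;\C^{m|n})$, where every $r_i|s_i$ is nonzero.
\begin{enumerate}
\item The category $\Perf(X)$ contains an exceptional object if and only if $s_i=n\le r_i$ for some $i$.
\item In that case the maximal length of an exceptional collection in $\Perf(X)$ is
\[
\frac{(m-n)!}{(r_1-s_1)!\cdots(r_l-s_l)!}.
\]
\item There is a full exceptional collection if and only if $n=0$ or $l=1$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $M_1,\ldots,M_t$ be an exceptional collection with $t\ge1$. Since $\chi(M_1,M_1)=1$, Proposition~\ref{prop:euler} shows that all $k_j$ are nonnegative and that $n!/(s_1!\cdots s_l!)=1$. Hence $s_i=n\le r_i$ for some $i$. The matrix $\big(\chi(M_a,M_b)\big)$ is unitriangular. By the same proposition, the classes $[M_a]|_Z$ are therefore linearly independent in $K_0(Z)$. This group has rank $\delta!/(k_1!\cdots k_l!)$, which bounds $t$.

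Conversely, suppose that $s_i=n\le r_i$. Then $s_j=0$ and $k_j=r_j>0$ for $j\ne i$. We construct a flag by choosing the pieces $1,2,\ldots,i-1$ as successive subbundles, and then the pieces $l,l-1,\ldots,i+1$ as successive quotients. This presents $X$ as a tower of bundles
\[
\Gr(r_j|0,V')\longrightarrow S\qquad(j\ne i),
\]
starting from a point. Here $V'$ is the subquotient of $V$ that remains at the given stage, or its dual. Its superdimension $\delta'$ is the sum of the $k_h$ over the pieces not yet chosen, so $\delta'\ge r_j>0$.

By Example~\ref{ex:kapranov}, an exceptional collection of length $t$ on $S$ gives one of length $t\binom{\delta'}{r_j}$ on $\Gr(r_j|0,V')$. The product of these binomial coefficients over the tower is $\delta!/(k_1!\cdots k_l!)$. This proves (1) and (2).

The odd dimension of $X$ is $\sum_{a\ne b}r_as_b$. As $m\ge n$, it vanishes exactly when $n=0$ or $l=1$. In these cases $X$ is an ordinary flag variety or a point, and it has a full exceptional collection by \cite{Ka}. In all other cases Proposition~\ref{prop:notfull} applies. This proves (3).
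\end{proof}

\end{document}
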